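\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\R}{\mathbb{R}}\newcommand{\C}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}\newcommand{\Ql}{\mathbb{Q}_\ell}\newcommand{\one}{\mathbf{1}}
\newcommand{\D}{\mathbf{D}}\newcommand{\Chow}{\mathbf{Chow}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cN}{\mathcal{N}}\newcommand{\cX}{\mathcal{X}}\newcommand{\cU}{\mathcal{U}}
\renewcommand{\H}{\mathrm{H}}\newcommand{\Hhat}{\widehat{\H}}\newcommand{\HD}{\H_{\mathrm D}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\CH}{CH}

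\begin{document}

\title{Arakelov duality and the weight-monodromy conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scholbach's conjecture on special $L$-values includes a duality between motivic homology and Arakelov motivic cohomology. To compare it with Beilinson's conjecture he assumes a list of axioms on mixed motives, and he asks which of them already follow from the duality. We show that the duality alone implies the weight-monodromy conjecture for all smooth projective varieties over number fields. The proof uses no positivity, no Tate conjecture and no motivic $t$-structure. From the same hypothesis we construct the intermediate extension to $\Z$ of every Chow motive over $\Q$ and show that its Euler factors are those of Serre. We also deduce independence of $\ell$ at the bad primes, and Beilinson--Soul\'e vanishing and rigidity for all fields.
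\end{abstract}

This paper is about the bad primes of a motive. In \cite{Sch}, Scholbach attaches an $L$-function to every geometric motive over $\Z$ and predicts its leading term from a pairing. The prediction presupposes the following statement, which does not mention $L$-functions. The notation is recalled in Section \ref{sect_prelim}.

\begin{conj}[Arakelov duality, {\cite[Conjecture 4.1]{Sch}}]\label{conj_P}
For every geometric motive $N$ over $\Z$ and every $n\in\Z$, the Arakelov intersection pairing
$$\Hhat^n(N)\times \H^{-n}(\Z,N^\vee(1)[2])_\R\longrightarrow\R$$
is a perfect pairing of finite-dimensional vector spaces.
\end{conj}

To get from there to the classical $L$-function of a variety over $\Q$, one needs an intermediate extension $\eta_{!*}$ from $\Q$ to $\Z$. It has to be pure, and its fibers have to realize to the inertia invariants. In \cite{Sch} these properties come from axioms on a motivic $t$-structure over $\Z$. Before Theorem 4.5 of that paper, Scholbach asks whether such axioms can be deduced from Conjecture \ref{conj_P}. Our main result does this for the properties of $\eta_{!*}$ just named. One of them contains Deligne's weight-monodromy conjecture.

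We call a motive over $\Z$ \emph{vertical} if its generic fiber is zero.

\begin{theo}\label{theo_main}
Assume Conjecture \ref{conj_P}.
\begin{enumerate}[(i)]
\item Let $X$ be smooth and projective over a number field $F$, let $v\nmid\ell$ be a finite place, and let $a\ge 0$. The weight-monodromy conjecture holds for $\H^a(X_{\overline F},\Ql)$ at $v$: the $m$-th graded piece of the monodromy filtration is pure of weight $a+m$.
\item Every Chow motive $M$ over $\Q$ extends to a Chow motive $\eta_{!*}M$ over $\Z$ with no nonzero vertical direct summand. This extension is unique up to isomorphism. For all $a$ and all primes $p\ne\ell$, specialization is an isomorphism
$$\H^a_\ell(i_p^*\,\eta_{!*}M)\xrightarrow{\ \cong\ }\H^a_\ell(M)^{I_p}.$$
\item In the situation of (i), Serre's local factor at $v$ has rational coefficients and does not depend on $\ell$. The Frobenius-semisimplified Weil--Deligne representation does not depend on $\ell$ either.
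\end{enumerate}
\end{theo}

Part (ii) is a form of \cite[Proposition 3.5]{Sch}, the comparison of $L$-functions over $\Q$ and over $\Z$, which needs no axioms on mixed motives.

Part (i) uses only a small piece of Conjecture \ref{conj_P}. Consider the following two statements.
\begin{enumerate}
\item[(F$_p$)] For every smooth projective variety $Z$ over $\Fp$, rational and numerical equivalence agree with $\Q$-coefficients, and $K_r(Z)_\Q=0$ for $r>0$.
\item[(G)] There is an integer $r_0\geq1$ such that $K_r(\cX)_\Q\to K_r(\cX_\Q)_\Q$ is injective for all $r\ge r_0$ and all regular schemes $\cX$ that are flat and projective over $\Z$.
\end{enumerate}
Both follow from Conjecture \ref{conj_P} (Lemma \ref{lemm_conseq}).

\begin{theo}\label{theo_WM}
The statements \emph{(F$_p$)} and \emph{(G)} imply the weight-monodromy conjecture at all places above $p$, for all smooth projective varieties over number fields.
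\end{theo}

The proof goes as follows. If the conjecture fails, some simple motive $A$ over $\Fp$ contributes to the inertia invariants with too large a weight. We show that the dual $A^\vee$ contributes, with the correct weight, to the cohomology of a hypersurface over $\Q$ (Proposition \ref{prop_lift}). Multiplying the two gives a motivic class at $p$ in negative degree. By (G), a power of this class is global. We obtain a nonzero Galois-invariant vector in a pure representation of nonzero weight, which is absurd.

We record two more consequences of the duality.

\begin{coro}\label{coro_height}
Assume Conjecture \ref{conj_P}, and let $X/\Q$ be smooth and projective of pure dimension $d$. Every cycle class on $X$ extends uniquely to the intermediate extension. The Arakelov intersection pairing of these extensions is a perfect pairing
$$\CH^m(X)_{\hom,\R}\times\CH^{d+1-m}(X)_{\hom,\R}\longrightarrow\R.$$
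\end{coro}

\begin{theo}\label{theo_fields}
Assume Conjecture \ref{conj_P}. Let $K$ be any field, and let $K_0$ be the algebraic closure of the prime field in $K$. Then $\H^i(K,\Q(n))=0$ for $i\le0<n$, and $\H^1(K,\Q(n))=\H^1(K_0,\Q(n))$ for $n\ge2$.
\end{theo}

All these results are implications between conjectures. I do not prove a new case of Conjecture \ref{conj_P} or of the special value formula. The answer to Scholbach's question is also only partial. I cannot deduce the agreement of homological and numerical equivalence over $\Q$, which is the example he names. Section \ref{sect_num} says what is missing.

In mixed characteristic, the weight-monodromy conjecture is known in cases such as surfaces \cite{RZ,dJ}, $p$-adically uniformized varieties \cite{Ito} and complete intersections in toric varieties \cite{Scholze}. The closest earlier result to Theorem \ref{theo_WM} that I know is due to M.~Saito \cite{Saito}. He deduces the conjecture from the standard conjectures on the strata of a semistable fiber, and the essential input is the positivity predicted by the one of Hodge type. Here the global statement (G) takes the place of positivity. The last step of our proof, from an upper bound on weights to purity, is Deligne's tensor square argument \cite[1.8.4]{Weil2}.

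The description of motives over $\Fp$ in Lemma \ref{lemm_Fp} is known; see \cite[Theorem 56]{Kahn}. The idea of defining an intermediate extension as a minimal Chow extension is due to Wildeshaus \cite{Wil}. For relations between standard conjectures and height pairings, see \cite{Zhang}. For regular projective schemes over $\Z$, the vanishing in Theorem \ref{theo_fields} is \cite[Theorem 4.5]{Sch}.

\section{Preliminaries}\label{sect_prelim}

\subsection{Motives and weights}

Let $S$ be the spectrum of $\Z$, of a localization of $\Z$, or of $\Fp$. We write $\D(S)$ for the category of constructible Beilinson motives \cite{CD}. Its objects are the geometric motives of \cite{Sch}. It is a $\Q$-linear, idempotent complete, tensor triangulated category. We use the six operations, localization, continuity and absolute purity from \cite{CD}. Let $\eta\colon\Spec\Q\to\Spec\Z$ and $i=i_p\colon\Spec\Fp\to\Spec\Z$ be the inclusions.

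Unlike \cite{Sch}, we use cohomological notation. For $M\in\D(S)$ and $f\colon X\to S$ we put
$$\H^n(S,M)=\Hom(\one,M[n]),\quad M\{m\}=M(m)[2m],\quad h(X)=f_*\one,\quad h_c(X)=f_!\one .$$
If $X$ is regular, then
\begin{equation}\label{eqn_K}
\H^n(S,h(X)\{m\})=K_{-n}(X)^{(m)}_\Q .
\end{equation}
The functor $M^\vee=\underline{\Hom}(M,\one)$ is an anti-involution of $\D(S)$. If $X$ is regular, connected and quasi-projective over $\Z$, of Krull dimension $d$, then
\begin{equation}\label{eqn_dual}
h(X)^\vee=h_c(X)\{d-1\}\quad\text{in }\D(\Z).
\end{equation}

The category $\Chow(S)$ consists of the direct summands of finite sums of motives $h(X)\{m\}$, with $X$ regular and projective over $S$. It is stable under duality. It is the heart of a bounded weight structure on $\D(S)$ \cite{Bon,Heb}, for which $[1]$ raises weights by one. We need three facts.
\begin{enumerate}[(W1)]
\item If $M$ has weights $\le0$ and $N$ has weights $\ge0$, then $\Hom(M,N[n])=0$ for $n>0$.
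\item For $\cM\in\Chow(\Z)$, the motive $i^*\cM$ has weights $\le0$ and $i^!\cM$ has weights $\ge0$.
\item Every object of $\Chow(\Q)$ is a direct summand of a finite sum of motives $\eta^*h(\cX)\{m\}$, with $\cX$ regular, flat and projective over $\Z$. This follows from de Jong's alterations \cite{dJ}.
\end{enumerate}

\subsection{The $\ell$-adic realization at a prime}

Let $\ell\neq p$. The covariant $\ell$-adic realization is monoidal and commutes with the six operations on constructible motives \cite{Ayoub}, \cite[Section 7.2]{CD2}. For a motive $M$ over $\Q$ or $\Fp$, let $\H^n_\ell(M)$ be the $n$-th cohomology of its geometric stalk. Weights of Frobenius always refer to the geometric Frobenius. If $M$ is a Chow motive over $\Fp$, then $\H^n_\ell(M)$ is pure of weight $n$ by the Weil conjectures. If $M$ is a Chow motive over $\Q$, the same holds at almost all primes.

Let $j$ and $i$ be the generic and the closed point of $\Spec\Z_{(p)}$, and define
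$$\Psi=i^*j_*\colon\D(\Q)\longrightarrow\D(\Fp).$$
The realization of $\Psi$ is the cohomology of the inertia group $I=I_p$. Hence there are Frobenius-equivariant exact sequences
\begin{equation}\label{eqn_edge}
0\to\H^{n-1}_\ell(M)_I(-1)\to\H^n_\ell(\Psi M)\to\H^n_\ell(M)^I\to0 .
\end{equation}
For a morphism $x\colon B\to\Psi M$ in $\D(\Fp)$, we write
$$x_\ell\colon\H^*_\ell(B)\longrightarrow\H^*_\ell(M)$$
for its realization followed by the right hand map of \eqref{eqn_edge}. The six operations give the following properties.
\begin{enumerate}[($\Psi$1)]
\item The functor $\Psi$ is lax monoidal. So $x\colon B\to\Psi M$ and $x'\colon B'\to\Psi M'$ have a product $x\cdot x'\colon B\otimes B'\to\Psi(M\otimes M')$. It satisfies $(x\cdot x')_\ell=x_\ell\otimes x'_\ell$.
\item There is a natural map $\H^n(\Q,M)\to\H^n(\Fp,\Psi M)$. If $x$ is the image of $y$, then $x_\ell(1)$ is the realization of $y$. In particular, $x_\ell(1)$ is fixed by $\mathrm{Gal}(\overline\Q/\Q)$.
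\item For $\cM\in\D(\Z)$ there is a distinguished triangle
$$i^!\cM\to i^*\cM\to\Psi\eta^*\cM\to i^!\cM[1].$$
The composite $\H^n(\Z[1/p],\cM)\to\H^n(\Fp,\Psi\eta^*\cM)\to\H^{n+1}(\Fp,i^!\cM)$ is the boundary map of the localization sequence.
\item For $\cX$ proper over $\Z_{(p)}$ there is a canonical morphism $s\colon h(\cX_{\Fp})\to\Psi h(\cX_\Q)$, and $s_\ell$ is the usual specialization map.
\end{enumerate}

\subsection{Arakelov motivic cohomology}

For $N\in\D(\Z)$, we write $\Hhat^n(N)$ and $\HD^n(N)$ for the groups denoted $\Hhat^n_\R(N^\vee)$ and $\HD^n(N^\vee)$ in \cite[Section 2]{Sch}. They sit in a long exact sequence
\begin{equation}\label{eqn_Hhat}
\dots\to\HD^{n-1}(N)\to\Hhat^n(N)\to\H^n(\Z,N)_\R\xrightarrow{\ \mathrm{reg}\ }\HD^n(N)\to\cdots .
\end{equation}
The group $\HD^n(N)$ depends only on $\eta^*N$, and the regulator factors through $\H^n(\Q,\eta^*N)_\R$. If $\eta^*N=h(U)(m)$ with $U$ smooth, then $\HD^n(N)$ is the real Deligne cohomology group $\HD^n(U,m)$.

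Put $N^*=N^\vee\{1\}$. The pairing in Conjecture \ref{conj_P} is functorial in $N$. Through \eqref{eqn_Hhat}, it is compatible with a pairing
\begin{equation}\label{eqn_HDdual}
\HD^{n-1}(N)\times\HD^{-n}(N^*)\to\R ,
\end{equation}
which is unconditionally perfect \cite[Remark 2.6]{Sch}.

\begin{lemm}\label{lemm_conseq}
Conjecture \ref{conj_P} implies \emph{(F$_p$)} for all $p$, and \emph{(G)} with $r_0=1$. It also implies that all $\Hom$-spaces in $\D(\Z)$ are finite-dimensional.
\end{lemm}

\begin{proof}
Statement (F$_p$) is \cite[Theorem 4.3]{Sch}. Let $N\in\Chow(\Z)$ and $n<0$. Then $\H^{-n}(\Z,N^*)=0$ by (W1), so $\Hhat^n(N)=0$. By \eqref{eqn_Hhat}, the regulator is injective on $\H^n(\Z,N)_\R$. It factors through the generic fiber, so (G) follows from \eqref{eqn_K}. Finally, $\Hom(N,N')=\H^0(\Z,\underline{\Hom}(N,N'))$, and the inner $\Hom$ is constructible.
\end{proof}

\section{Motives over $\Fp$ and their lifts}

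Throughout this section we assume (F$_p$).

\subsection{Semisimplicity}

\begin{lemm}\label{lemm_Fp}
\begin{enumerate}[(i)]
\item The category $\Chow(\Fp)$ is abelian and semisimple. For $A,A'\in\Chow(\Fp)$ and $n\ne0$, we have $\Hom(A,A'[n])=0$.
\item Every $B\in\D(\Fp)$ is a finite sum $\bigoplus_wA_w[w]$ with $A_w\in\Chow(\Fp)$. It has weights $\le0$ (resp.\ $\ge0$) if and only if $A_w=0$ for $w>0$ (resp.\ $w<0$). The group $\H^a_\ell(A_w[w])$ is pure of weight $a+w$.
\item Let $A$ be a simple Chow motive. Every nonzero morphism from $A[w]$ is a split monomorphism, and every nonzero morphism to $A[w]$ is a split epimorphism.
\item For $B\in\D(\Fp)$, the characteristic polynomial of Frobenius on $\H^a_\ell(B)$ has rational coefficients and is independent of $\ell$.
\end{enumerate}
\end{lemm}

\begin{proof}
By (F$_p$), Chow motives are numerical motives, which form a semisimple abelian category by \cite{Jan}. The vanishing in (i) follows from (F$_p$) and \eqref{eqn_K}.

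By (i), a morphism between finite sums of shifted Chow motives is the direct sum of an isomorphism and a zero morphism. So these sums are closed under cones. The weight structure is bounded, so they exhaust $\D(\Fp)$. This gives (ii) and (iii).

For (iv) we may assume that $B$ is cut out of $h(Z)$ by a projector $e$. The alternating sum of the traces of the $k$-th power of Frobenius on $\H^*_\ell(B)$ is the categorical trace of $e\circ\mathrm{Fr}_Z^k$. This is a rational number independent of $\ell$. Hence the alternating product of the characteristic polynomials is a rational function over $\Q$ independent of $\ell$. Its factors are separated by their weights, as in \cite{KM}.
\end{proof}

\subsection{Lifting to a hypersurface}

The next proposition makes it possible to do without the Tate conjecture. It says that every simple motive over $\Fp$ occurs, with no shift of weight, in the cohomology of a Chow motive over $\Q$.

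\begin{prop}\label{prop_lift}
For every simple $B\in\Chow(\Fp)$, there are $M\in\Chow(\Q)$ and a morphism $x\colon B\to\Psi M$ such that $x_\ell$ is injective.
\end{prop}

\begin{proof}
Let $\D_{\le d}\subset\D(\Fp)$ be the thick subcategory generated by all Tate twists of motives of smooth projective varieties of dimension at most $d$. Put $\D_{\le-1}=0$. These subcategories are stable under duality. By alterations \cite{dJ} and localization, $\D_{\le d}$ contains $h(W)$ for every projective scheme $W$ of dimension at most $d$.

Let $d$ be minimal with $B\in\D_{\le d}$. By Lemma \ref{lemm_Fp}(iii),
\begin{equation}\label{eqn_level}
\Hom(B,B')=0\quad\text{for all }B'\in\D_{\le d-1}.
\end{equation}
Every object of $\D_{\le d}$ is a sum of shifts of simple summands of the generators. So after replacing $B$ by some $B\{m\}$, there is a nonzero morphism $\beta\colon B\to h(Z)$ with $Z$ smooth, projective and connected of dimension $d$.

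As $\Fp$ is perfect, $Z$ is birational to an integral hypersurface $Y\subset\mathbb P^{d+1}_{\Fp}$. Let $V$ be a dense open subscheme common to $Y$ and $Z$, and put $W=Z\setminus V$. There are distinguished triangles
$$h_c(V)\to h(Z)\to h(W),\qquad h(W)^\vee\{-d\}\to h(Z)\to h(V).$$
The terms involving $W$ lie in $\D_{\le d-1}$. By \eqref{eqn_level} and the first triangle, $\beta$ lifts to $\beta'\colon B\to h_c(V)$. By \eqref{eqn_level} and the second triangle, the composite $B\to h_c(V)\to h(V)$ is nonzero. It is therefore a split monomorphism.

The map $h_c(V)\to h(V)$ also factors through $h(Y)$. Let $\gamma\colon B\to h(Y)$ be the resulting morphism. We have shown that the composite
\begin{equation}\label{eqn_inj}
\H^*_\ell(B)\xrightarrow{\ \gamma\ }\H^*(Y_{\overline{\mathbb F}_p},\Ql)\longrightarrow\H^*(V_{\overline{\mathbb F}_p},\Ql)
\end{equation}
is injective.

The lifts to $\Z_{(p)}$ of the equation of $Y$ are Zariski dense in the space of forms of that degree. So one of them defines a hypersurface $\cX$ over $\Z_{(p)}$ with smooth generic fiber $X$. Put $M=h(X)$ and $x=s\circ\gamma$, with $s$ as in ($\Psi$4).

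The specialization map $s_\ell$ is the map
$$\H^*(Y_{\overline{\mathbb F}_p},\Ql)\to\H^*(Y_{\overline{\mathbb F}_p},R\psi\,\Ql)=\H^*(X_{\overline\Q},\Ql),$$
where $R\psi$ denotes the $\ell$-adic nearby cycles. The scheme $\cX$ is smooth over $\Z_{(p)}$ along $V$, so $R\psi\,\Ql$ restricts to $\Ql$ on $V$. Hence restriction from $Y$ to $V$ factors through $s_\ell$. By \eqref{eqn_inj}, $x_\ell$ is injective.
\end{proof}

\section{Is the monodromy filtration pure?}

In this section we assume (F$_p$) and (G), and prove Theorem \ref{theo_WM}. The first step is the only place where (G) is used.

\begin{prop}\label{prop_global}
Let $M\in\Chow(\Q)$ and $n\le-r_0-1$. Then $x_\ell=0$ for every $x\in\H^n(\Fp,\Psi M)$.
\end{prop}

\begin{proof}
The claim passes to sums and summands. By (W3), we may assume $M=\eta^*\cM$, where $\cM=h(\cX)\{m\}$ and $\cX$ is regular, flat and projective over $\Z$.

The motive $i^*\cM$ has weights $\le0$, and $n<0$. So $\H^n(\Fp,i^*\cM)=0$ by Lemma \ref{lemm_Fp}. By ($\Psi$3), the map
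$$\partial\colon\H^n(\Fp,\Psi M)\to\H^{n+1}(\Fp,i^!\cM)$$
is therefore injective. Now consider the localization sequence
$$\H^n(\Z[1/p],\cM)\to\H^{n+1}(\Fp,i^!\cM)\to\H^{n+1}(\Z,\cM)\to\H^{n+1}(\Z[1/p],\cM).$$
Its third term is $K_{-n-1}(\cX)^{(m)}_\Q$, and $-n-1\ge r_0$. By (G) the last map is injective, so the first map is surjective. Choose $y\in\H^n(\Z[1/p],\cM)$ mapping to $\partial x$. As $\partial$ is injective, $x$ is the image of $y$.

By ($\Psi$2), the vector $x_\ell(1)\in\H^n_\ell(M)$ is fixed by $\mathrm{Gal}(\overline\Q/\Q)$. This representation is pure of weight $n\ne0$ at almost all primes. Hence $x_\ell(1)=0$.
\end{proof}

\begin{prop}\label{prop_bound}
For $M\in\Chow(\Q)$ and all $a$, the Frobenius eigenvalues on $\H^a_\ell(M)^I$ are Weil numbers of weight at most $a$.
\end{prop}

\begin{proof}
Write $\Psi M$ as a sum of shifts $A[w]$ of simple Chow motives. Such a summand contributes weight $a+w$ to $\H^a_\ell(\Psi M)$, and this group surjects onto $\H^a_\ell(M)^I$ by \eqref{eqn_edge}. So it suffices to show that $x_\ell=0$ for every morphism $x\colon A[w]\to\Psi M$ with $A$ simple and $w>0$.

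Suppose that $x_\ell\ne0$. By Proposition \ref{prop_lift}, there are $M'\in\Chow(\Q)$ and $x'\colon A^\vee\to\Psi M'$ with $x'_\ell$ injective. Composing the coevaluation of $A$ with $x\cdot x'$ gives
$$z\colon\one\longrightarrow A\otimes A^\vee\longrightarrow\Psi(M\otimes M')[-w].$$
Let $(e_k)$ be a homogeneous basis of $\H^*_\ell(A)$, with dual basis $(e_k^\vee)$. By ($\Psi$1),
$$z_\ell(1)=\sum_k\pm\,x_\ell(e_k)\otimes x'_\ell(e_k^\vee).$$
The vectors $x'_\ell(e_k^\vee)$ are linearly independent, and some $x_\ell(e_k)$ is nonzero. Thus $z_\ell(1)\ne0$.

Again by ($\Psi$1), for every $t\ge1$ the power
$$z^t\in\H^{-tw}\bigl(\Fp,\Psi((M\otimes M')^{\otimes t})\bigr)$$
satisfies $(z^t)_\ell(1)=z_\ell(1)^{\otimes t}\ne0$. For $t>r_0$ this contradicts Proposition \ref{prop_global}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_WM}]
Let $X$ be smooth and projective over a number field $F$, and let $v\mid p$. We may view $X$ as a scheme over $\Q$. Its cohomology is then induced from $\H^a(X_{\overline F},\Ql)$. The $I_p$-invariants of the induced representation are the sum, over the places $v'\mid p$, of the $I_{v'}$-invariants induced from the residue field of $v'$ to $\Fp$. So Proposition \ref{prop_bound} gives
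\begin{equation}\label{eqn_bound}
\H^a(X_{\overline F},\Ql)^{I_v}\text{ has weights}\le a,
\end{equation}
for all $F$, $v$, $X$ and $a$.

The rest is the argument of \cite[1.8.4]{Weil2}. The assertion is insensitive to finite extensions of $F$. So we may assume that $X$ has pure dimension $d$ and that $I_v$ acts unipotently on its cohomology. Let $V=\H^a(X_{\overline F},\Ql)$, let $N$ be the monodromy operator, and let $q$ be the cardinality of the residue field.

For $m\ge0$, let $P_{-m}(V)$ be the graded piece of degree $-m$ of $\ker N$ for the monodromy filtration. An eigenvalue $\alpha$ of Frobenius on $P_{-m}(V)$ gives eigenvalues $\alpha,q\alpha,\dots,q^m\alpha$ on the graded pieces of $V$ of degrees $-m,-m+2,\dots,m$. All eigenvalues arise in this way. We therefore have to show that the weight $w(\alpha)$ equals $a-m$.

By \cite[1.6.14]{Weil2}, $\alpha^2q^m$ is an eigenvalue on $P_0(V\otimes V)$, hence on $(V\otimes V)^{I_v}$. Since $V\otimes V$ is a summand of $\H^{2a}((X\times_FX)_{\overline F},\Ql)$, the bound \eqref{eqn_bound} gives $2w(\alpha)+2m\le2a$.

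Also by \cite[1.6.14]{Weil2}, $\alpha^{-1}q^{-m}$ is an eigenvalue on $P_{-m}(V^\vee)$. As $V^\vee=\H^{2d-a}(X_{\overline F},\Ql)(d)$, the same reasoning gives $-w(\alpha)-2m\le-a-m$. The two inequalities together say that $w(\alpha)=a-m$.
\end{proof}

By Lemma \ref{lemm_conseq}, this also proves Theorem \ref{theo_main}(i).

\section{Intermediate extensions and $L$-functions}

From now on we assume Conjecture \ref{conj_P}.

\subsection{The intermediate extension}

\begin{proof}[Proof of Theorem \ref{theo_main}(ii)]
The functor $\eta^*\colon\Chow(\Z)\to\Chow(\Q)$ is full. Indeed, a morphism $\eta^*\cM\to\eta^*\cN$ extends to an open subscheme of $\Spec\Z$ by continuity. The obstruction to extending it further lies in a finite sum of groups $\Hom(i_p^*\cM,i_p^!\cN[1])$. These vanish by (W1) and (W2).

\emph{Existence.} By (W3), $M$ is cut out by an idempotent of $\eta^*\cN$ for some $\cN\in\Chow(\Z)$. The map $\End(\cN)\to\End(\eta^*\cN)$ is a surjection of finite-dimensional algebras (Lemma \ref{lemm_conseq}), so the idempotent lifts. This gives a Chow extension of $M$. It is a finite sum of indecomposable motives. Discarding the vertical ones leaves an extension $\cM$ with no nonzero vertical summand, by the Krull--Schmidt theorem.

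\emph{Uniqueness.} The kernel of $\End(\cM)\to\End(M)$ contains no nonzero idempotent, so it is a nilpotent ideal. Let $\cM'$ be a second extension without vertical summands. By fullness, the identity of $M$ lifts to morphisms $\cM\to\cM'$ and $\cM'\to\cM$. Both composites are unipotent, so these morphisms are isomorphisms.

\emph{Fibers.} We claim that the natural map $i^!\cM\to i^*\cM$ is zero. If not, Lemma \ref{lemm_Fp} gives a nonzero $B\in\D(\Fp)$ and morphisms $B\to i^!\cM\to i^*\cM\to B$ whose composite is the identity. By adjunction, $i_*B$ is then a vertical summand of $\cM$, a contradiction. So the triangle in ($\Psi$3) splits:
$$\Psi M\cong i^*\cM\oplus i^!\cM[1].$$
By (W2) and Lemma \ref{lemm_Fp}(ii), $\H^a_\ell(i^*\cM)$ has weights $\le a$, and $\H^a_\ell(i^!\cM[1])$ has weights $\ge a+1$. Hence $\H^a_\ell(i^*\cM)$ is exactly the part of $\H^a_\ell(\Psi M)$ of weights $\le a$.

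We compare this with \eqref{eqn_edge}. The quotient $\H^a_\ell(M)^I$ has weights $\le a$ by Proposition \ref{prop_bound}. The group $\H^{a-1}_\ell(M)_I$ is dual to $\H^{1-a}_\ell(M^\vee)^I$. So the same proposition shows that the subspace $\H^{a-1}_\ell(M)_I(-1)$ has weights $\ge a+1$. Therefore $\H^a_\ell(i^*\cM)\to\H^a_\ell(M)^I$ is an isomorphism.
\end{proof}

The characterization of $\eta_{!*}$ shows that it commutes with duals and with the twists $\{m\}$. It also shows that every $\cN\in\Chow(\Z)$ is the sum of $\eta_{!*}\eta^*\cN$ and a vertical motive. For $\cN=h(\cX)$, this is a motivic decomposition theorem for regular projective schemes over $\Z$.

\subsection{Independence of $\ell$}

\begin{proof}[Proof of Theorem \ref{theo_main}(iii)]
By Theorem \ref{theo_main}(ii) and Lemma \ref{lemm_Fp}(iv), the polynomial
$$\det\bigl(1-T\,\mathrm{Fr}_p\mid\H^a_\ell(M)^{I_p}\bigr)$$
lies in $\Q[T]$ and is independent of $\ell$, for every $M\in\Chow(\Q)$.

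Now let $M=h(X)$, with $X$ defined over $F$. Then $\Psi M$ is the direct sum of motives indexed by the places $v\mid p$, since the fiber of $\Spec\mathcal O_F$ at $p$ is their disjoint union. In the summand indexed by $v$, take the sum $B_v$ of the terms $A_w[w]$ with $w\le0$. By the preceding proof, $\H^a_\ell(B_v)$ is induced from $V^{I_v}$, where $V=\H^a(X_{\overline F},\Ql)$. Lemma \ref{lemm_Fp}(iv) then gives the claim for the local factor at $v$.

To pass to Weil--Deligne representations we argue as in \cite{DD}. Let $\sigma$ be an element of the Weil group of $F_v$ lifting a positive power of Frobenius. Choose a finite Galois extension $L/F_v$ over which inertia acts unipotently, for the two primes $\ell$ being compared. The fixed field of $\sigma$ in $L^{\mathrm{ur}}$ is a finite extension of $F_v$. By Krasner's lemma it is a completion of a finite extension of $F$. The local factor over this field is $\det(1-T\sigma\mid\ker N)$, which is therefore independent of $\ell$.

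These polynomials determine the semisimplification of the Weil representation $\ker N$. By Theorem \ref{theo_main}(i), its part of weight $a-m$ is $P_{-m}(V)$. The semisimplifications of the $P_{-m}(V)$ determine the Frobenius-semisimplified Weil--Deligne representation.
\end{proof}

\subsection{Heights}

\begin{proof}[Proof of Corollary \ref{coro_height}]
Let $\cM=\eta_{!*}h(X)\{m\}$, so that $\cM^*\cong\eta_{!*}h(X)\{d+1-m\}$. Write $\H^0(\Z,\cM)_{\hom}$ for the classes whose generic fiber is homologically trivial. The group $\HD^0(\cM)$ embeds in Betti cohomology. So $\H^0(\Z,\cM)_{\hom,\R}$ is the kernel of the regulator, and by \eqref{eqn_Hhat} it is the cokernel of $\HD^{-1}(\cM)\to\Hhat^0(\cM)$.

By \eqref{eqn_HDdual}, the annihilator of $\HD^{-1}(\cM)$ in $\H^0(\Z,\cM^*)_\R$ is $\H^0(\Z,\cM^*)_{\hom,\R}$. Conjecture \ref{conj_P} thus gives a perfect pairing
\begin{equation}\label{eqn_height}
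\H^0(\Z,\cM)_{\hom,\R}\times\H^0(\Z,\cM^*)_{\hom,\R}\to\R .
\end{equation}

It remains to see that $\eta^*\colon\H^0(\Z,\cM)\to\CH^m(X)_\Q$ is bijective. It is surjective because $\eta^*$ is full. Its kernel is spanned by the images of the groups $\H^0(\Z,i_*i^!\cM)$ for varying $p$.

Let $c$ be in such an image, and let $b\in\H^0(\Z,\cM^*)_{\hom}$. The vertical motive $i_*i^!\cM$ has no Deligne cohomology, and $(i_*i^!\cM)^*=i_*i^*\cM^*$. By functoriality, the pairing of $c$ with $b$ therefore depends only on $i^*b\colon\one\to i^*\cM^*$. By Theorem \ref{theo_main}(ii), the realization of $i^*b$ is identified with the cycle class of $\eta^*b$, which is zero. So $i^*b=0$ by Lemma \ref{lemm_Fp}(iii). Hence $c$ pairs to zero with every $b$, and $c=0$ by \eqref{eqn_height}.
\end{proof}

\section{Which other axioms follow from the duality?}

\subsection{Vanishing and rigidity for fields}

\begin{prop}\label{prop_open}
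Let $\cX$ be regular, connected and projective over $\Z$, not necessarily flat. Let $\cU$ be the complement of a divisor with strict normal crossings. For $i<n$, the regulator
$$\H^i(\cU,\Q(n))_\R\longrightarrow\HD^i(\cU_\Q,n)=\H^{i-1}(\cU(\C),\C/\R(n))^{\mathrm{Gal}(\C/\R)}$$
is injective.
\end{prop}

\begin{proof}
The description of Deligne cohomology holds because $F^n\H^k(\cU(\C),\C)=0$ for $k<n$. By \eqref{eqn_Hhat}, we have to show that $\Hhat^i(h(\cU)(n))=0$. Let $d=\dim\cX$. By Conjecture \ref{conj_P} and \eqref{eqn_dual}, this group is dual to
$$\H^{2d-i}(\Z,h_c(\cU)(d-n))_\R .$$

For a set $J$ of components of the divisor, let $D_J$ be their intersection, with $D_\emptyset=\cX$. It is regular of dimension at most $d-|J|$. By localization, $h_c(\cU)$ is an iterated extension of the motives $h(D_J)[-|J|]$. So it suffices to show that
$$\H^{2d-i-|J|}(D_J,\Q(d-n))=0 .$$
For a regular scheme $Y$, the coniveau spectral sequence shows that $\H^k(Y,\Q(m))=0$ for $k>m+\dim Y$. This applies, because $i<n$ gives $2d-i-|J|>(d-n)+(d-|J|)$.
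\end{proof}

\begin{proof}[Proof of Theorem \ref{theo_fields}]
By continuity, we may assume that $K$ is finitely generated. Let $c\in\H^i(K,\Q(n))$. By alterations \cite{dJ}, there is a finite extension $K'/K$ such that $c|_{K'}$ extends to a scheme $\cU$ as in Proposition \ref{prop_open} with function field $K'$. Restriction to $K'$ is injective, because the coefficients are rational.

If $i\le0<n$, the target of the regulator is zero, so $c=0$. The same holds if $i=1<n$ and $K$ has positive characteristic.

Let $i=1<n$ and let $K$ have characteristic zero. Write $K_0'$ for the constant field of $K'$. Then $\cU$ lies over the ring of integers of $K'_0$, and $\HD^1(\cU_\Q,n)=\HD^1(K_0',n)$. By Borel's theorem \cite{Bor}, the regulators of the $K$-theory of this ring span that space. Proposition \ref{prop_open} now shows that $c|_{K'}$ comes from $\H^1(K_0',\Q(n))$. Taking the norm to $K$, we see that $c$ comes from $\H^1(K_0,\Q(n))$. Finally, $\H^1(K_0,\Q(n))\to\H^1(K,\Q(n))$ is injective, as one sees by specializing to a closed point of a model of $K$ over $K_0$ and taking a norm.
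\end{proof}

By Levine's theorem \cite{Lev}, the vanishing in Theorem \ref{theo_fields} gives the motivic $t$-structure on Tate motives over every field.

\subsection{Homological and numerical equivalence}\label{sect_num}

Let $X/\Q$ be smooth and projective, and put $\cM=\eta_{!*}h(X)\{m+1\}$. The group $\HD^{-1}(\cM)=\HD^{2m+1}(X,m+1)$ is the space of real classes of type $(m,m)$ with the usual sign under complex conjugation. It contains the classes of cycles of codimension $m$.

By \eqref{eqn_Hhat}, \eqref{eqn_HDdual} and Conjecture \ref{conj_P}, the image of the regulator on $\H^{-1}(\Z,\cM)_\R$ is exactly the annihilator of the cycles of complementary dimension. So homological and numerical equivalence agree in codimension $m$ if and only if no nonzero cycle class lies in this image.

For $X=\Spec\Q$ and $m=0$, this condition says that the units of $\Z$ have absolute value one. In general it is a kind of product formula for $K_1$ of a model of $X$. I do not know whether it follows from Conjecture \ref{conj_P}.

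\begin{thebibliography}{99}

\bibitem{Ayoub} J.~Ayoub, La r\'ealisation \'etale et les op\'erations de Grothendieck, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014).

\bibitem{Bon} M.~Bondarko, Weights for relative motives: relation with mixed complexes of sheaves, \emph{Int. Math. Res. Not.} (2014).

\bibitem{Bor} A.~Borel, Cohomologie de $SL_n$ et valeurs de fonctions z\^eta aux points entiers, \emph{Ann. Sc. Norm. Sup. Pisa} 4 (1977). For the comparison of regulators, see J.~I.~Burgos Gil, \emph{The regulators of Beilinson and Borel}, AMS, 2002.

\bibitem{CD} D.-C.~Cisinski, F.~D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem{CD2} D.-C.~Cisinski, F.~D\'eglise, \'Etale motives, \emph{Compos. Math.} 152 (2016).

\bibitem{Weil2} P.~Deligne, La conjecture de Weil II, \emph{Publ. Math. IH\'ES} 52 (1980).

\bibitem{DD} T.~Dokchitser, V.~Dokchitser, Euler factors determine local Weil representations, \emph{J. reine angew. Math.} 717 (2016).

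\bibitem{Heb} D.~H\'ebert, Structure de poids \`a la Bondarko sur les motifs de Beilinson, \emph{Compos. Math.} 147 (2011).

\bibitem{Ito} T.~Ito, Weight-monodromy conjecture for $p$-adically uniformized varieties, \emph{Invent. Math.} 159 (2005).

\bibitem{Jan} U.~Jannsen, Motives, numerical equivalence, and semi-simplicity, \emph{Invent. Math.} 107 (1992).

\bibitem{dJ} A.~J.~de Jong, Smoothness, semi-stability and alterations, \emph{Publ. Math. IH\'ES} 83 (1996).

\bibitem{Kahn} B.~Kahn, Algebraic $K$-theory, algebraic cycles and arithmetic geometry, in \emph{Handbook of $K$-theory}, Springer, 2005.

\bibitem{KM} N.~Katz, W.~Messing, Some consequences of the Riemann hypothesis for varieties over finite fields, \emph{Invent. Math.} 23 (1974).

\bibitem{Lev} M.~Levine, Tate motives and the vanishing conjectures for algebraic $K$-theory, in \emph{Algebraic $K$-theory and algebraic topology}, Kluwer, 1993.

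\bibitem{RZ} M.~Rapoport, T.~Zink, \"Uber die lokale Zetafunktion von Shimuravariet\"aten. Monodromiefiltration und verschwindende Zyklen in ungleicher Charakteristik, \emph{Invent. Math.} 68 (1982).

\bibitem{Saito} M.~Saito, Monodromy filtration and positivity, arXiv:math/0006162.

\bibitem{Sch} J.~Scholbach, Special $L$-values of geometric motives, \emph{Asian J. Math.} 21 (2017).

\bibitem{Scholze} P.~Scholze, Perfectoid spaces, \emph{Publ. Math. IH\'ES} 116 (2012).

\bibitem{Wil} J.~Wildeshaus, Intermediate extension of Chow motives of Abelian type, \emph{Adv. Math.} 305 (2017).

\bibitem{Zhang} S.-W.~Zhang, Standard conjectures and height pairings, arXiv:2009.07089.

\end{thebibliography}

\end{document}
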